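# A short proof of the spectral gap of the Sherrington–Kirkpatrick model beyond β = 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boban, Li and Oveis Gharan proved that Glauber dynamics for the Sherrington–Kirkpatrick model has spectral gap $\Omega(1/n)$ for $\beta<\frac12+5\cdot10^{-5}$. We give a short proof, valid for $\beta\le\frac12+10^{-4}$ and any deterministic external field. Their two-spin analysis is replaced by an exact identity on the squares of the hypercube. Their delocalization lemma and case analysis are replaced by the AM–GM inequality inside a Gaussian comparison.

## 1. Introduction

Let $J$ be a symmetric $n\times n$ matrix with zero diagonal and independent entries $J_{ij}\sim N(0,\beta^2/n)$ for $i<j$. Let $h\in\mathbb R^n$ be deterministic. The Sherrington–Kirkpatrick (SK) measure is
$$\mu(x)\propto\exp\big(\tfrac12x^\top Jx+h^\top x\big),\qquad x\in\{\pm1\}^n .$$
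Write $\langle f,g\rangle=\mathbb E_\mu[fg]$, and set
$$L_if=f-\mathbb E_\mu[f\mid x_{-i}],\qquad \mathcal L=\sum_iL_i .$$
Each $L_i$ is an orthogonal projection, and Glauber dynamics has transition matrix $I-\mathcal L/n$. We write $\mathbf E$ for expectation over Gaussian variables. "W.h.p." means with probability $1-o(1)$ over $J$ as $n\to\infty$.

**Theorem 1.** *Fix $0<\beta\le\frac12+10^{-4}$. W.h.p., every $f:\{\pm1\}^n\to\mathbb R$ satisfies*
$$\langle\mathcal Lf,\mathcal Lf\rangle\ \ge\ 10^{-5}\,\langle\mathcal Lf,f\rangle .$$
*Consequently, w.h.p. Glauber dynamics has spectral gap at least $10^{-5}/n$, and for $h=0$ it mixes in $O(n^2)$ steps.*

This contains the main theorem of Boban, Li and Oveis Gharan [BLO, Theorem 1.5 and Corollary 1.6], which treats $h=0$ and $\beta<\frac12+5\cdot10^{-5}$.

### Previous results

Following Bauerschmidt and Bodineau [BB], Eldan, Koehler and Zeitouni [EKZ] proved a gap of order $1/n$ for $\beta<1/4$. Anari, Koehler and Vuong [AKV] reached $\beta\approx0.295$.

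Wang [W] reached $\beta<1/2$, with optimal mixing time, by the Bochner method. Guo, Spielman and Zhang [GSZ] proved the bound $(1-\lambda_{\max}(T))/n$ for general Ising models, where $T_{ij}=\tanh J_{ij}$. This also covers $\beta<1/2$. The value $1/2$ was first passed in [BLO], independently of [W].

A preprint of OpenAI [O] reports the gap for all $\beta<1$ at zero field, so we claim no record for the range of $\beta$. That argument is much more involved. As summarized in [DHMR], it uses stochastic localization, an analysis of TAP fixed points, and an upgrade from a weak Poincaré inequality to a true one. Weak Poincaré inequalities for $\beta<1$, which do not by themselves give a gap, are proved in [DHMR, HLY].

### What is new

The contribution is the proof, which rests on two simplifications.

1. **An exact two-spin identity.** As in Boudou, Caputo, Dai Pra and Posta [BCDP], we subtract a sum of squares from $\langle L_if,L_jf\rangle$. We weight each square of the hypercube by the *harmonic mean* of $\mu$ over its corners. The remainder then factors exactly, and only one scalar function needs to be expanded. This replaces the main technical lemma of [BLO] (their Theorem 3.1). The proof of that lemma occupies their Sections 2.3, 4 and 5, and studies a $3\times3$ matrix through eight asymptotic expansions.

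2. **A geometric mean.** We summarize the local fields of a configuration by one number, the geometric mean of the squared local magnetizations. Markov's inequality bounds it from below, and AM–GM turns that bound into the gain needed to pass $1/2$. No order statistics, delocalization lemma, or division into large and small fields is needed.

Several ideas are borrowed. Comparing $\mathcal L^2$ with $\mathcal L$ is the integrated Bakry–Émery criterion [BGL], recently used in [GJMPPS, W, BLO]. The vector $a$ defined below and the term $-2m_im_j$ in (4) appear in Wang's two-spin estimate. From [BLO] we take the idea of gaining from nonzero local fields, through a union bound over configurations and a Sudakov–Fernique comparison. We use no lemma from [W] or [BLO].

### Standard facts used

**(F1) Sudakov–Fernique with drift** [V]. Let $(X_\tau)$ and $(Y_\tau)$ be centered Gaussian processes on a countable set, with $\mathbf E(X_\tau-X_{\tau'})^2\le\mathbf E(Y_\tau-Y_{\tau'})^2$ for all $\tau,\tau'$. Then $\mathbf E\sup_\tau(X_\tau+c_\tau)\le\mathbf E\sup_\tau(Y_\tau+c_\tau)$ for any deterministic $(c_\tau)$.

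**(F2) Gaussian Poincaré inequality** [BGL]. An $\ell$-Lipschitz function of a standard Gaussian vector has variance at most $\ell^2$.

**(F3) Gaussian moments.** Let $g\sim N(0,1)$. For $p>-1$ we have $\mathbf E|g|^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$. In particular, with $\gamma$ denoting Euler's constant,
$$\mathbf E|g|^{-1/2}=2\,\mathbf E|g|^{3/2}<1.721,\qquad \exp(\mathbf E\log g^2)=\tfrac12e^{-\gamma}>0.28 .$$

## 2. The Bochner inequality

Let $x^i$ be $x$ with spin $i$ flipped. Define the following functions of $x$:
$$H_i=h_i+(Jx)_i,\qquad m_i=\tanh H_i,\qquad v_i=1-m_i^2,$$
$$p_i=\frac{1+x_im_i}2,\qquad q_i=\frac{1-x_im_i}2 .$$
An update at $i$ keeps the spin with probability $p_i$ and flips it with probability $q_i$. Moreover,
$$4p_iq_i=v_i,\qquad \frac{\mu(x)}{\mu(x^i)}=\frac{p_i}{q_i}=e^{2x_iH_i}.$$

Given $f$, put
$$\nabla_if(x)=f(x)-f(x^i),\qquad a_i=\tfrac12\,x_iv_i\nabla_if,\qquad a=(a_1,\dots,a_n).$$
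Then $L_if=q_i\nabla_if$. The conditional variance of $f$ given $x_{-i}$ is $p_iq_i(\nabla_if)^2=a_i^2/v_i$, so
$$\langle\mathcal Lf,f\rangle=\sum_i\langle L_if,L_if\rangle=\mathbb E_\mu\sum_i\frac{a_i^2}{v_i}. \tag{1}$$
The next lemma handles the cross terms in $\langle\mathcal Lf,\mathcal Lf\rangle$. It holds for every Ising model.

**Lemma 2.** *Let $i\ne j$ and $\theta=e^{-4J_{ij}x_ix_j}-1$. Then*
$$\langle L_if,L_jf\rangle\ge\mathbb E_\mu[K_{ij}a_ia_j],\qquad\text{where}\quad K_{ij}=\frac{x_ix_j}4\cdot\frac{\theta}{1+p_ip_j\theta}.$$

*Proof.* The squares $Q(x)=\{x,x^i,x^j,x^{ij}\}$ partition the hypercube. On each of them,
$$\sum_{y\in Q(x)}\nabla_if(y)\nabla_jf(y)=\big(f(x)-f(x^i)-f(x^j)+f(x^{ij})\big)^2\ge0 .$$
Define $r(x)>0$ by
$$\frac1{r(x)}=\sum_{y\in Q(x)}\frac{\mu(x)}{\mu(y)}.$$
The product $\mu(x)r(x)$ is constant on each square, and hence
$$\mathbb E_\mu[r\,\nabla_if\,\nabla_jf]\ge0. \tag{2}$$

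Flipping spin $i$ changes $H_j$ by $-2J_{ij}x_i$. Therefore $\mu(x)/\mu(x^{ij})=(1+\theta)\,p_ip_j/(q_iq_j)$, and
$$\frac{q_iq_j}r=q_iq_j+p_iq_j+q_ip_j+(1+\theta)p_ip_j=1+p_ip_j\theta .$$
Since $p_iq_i\nabla_if=x_ia_i/2$, we obtain the pointwise identity
$$L_if\,L_jf-r\,\nabla_if\,\nabla_jf=\frac{\theta\,p_iq_i\,p_jq_j}{1+p_ip_j\theta}\,\nabla_if\,\nabla_jf=K_{ij}a_ia_j .$$
Take expectations and apply (2). ∎

**Proposition 3.** *Fix $\beta,\eta>0$. W.h.p., every $f$ satisfies*
$$\langle\mathcal Lf,\mathcal Lf\rangle\ge\mathbb E_\mu\Big[\sum_i\frac{a_i^2}{v_i}-a^\top Ja-2\beta^2\sum_im_i^2a_i^2-\eta|a|^2\Big].$$

*Proof.* Let $B$ have zero diagonal and off-diagonal entries $J_{ij}^2-\beta^2/n$. Set
$$\rho=\Big(\sum_{i,j}J_{ij}^6\Big)^{1/2},\qquad \delta=\|B\|_{\rm op}+\frac{\beta^2}n .$$
Both tend to $0$ in probability. For $\rho$, this holds because $\mathbf E\rho^2=O(1/n)$. For $\delta$, note that $\mathbf E[B_{ij}B_{jk}B_{kl}B_{li}]$ is always $O(n^{-4})$, and by independence it vanishes unless $i=k$ or $j=l$. Hence $\mathbf E\|B\|_{\rm op}^4\le\mathbf E\operatorname{tr}B^4=O(1/n)$.

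For $y\in\mathbb R^n$ we have $\sum_{i\ne j}J_{ij}^2y_iy_j=\frac{\beta^2}n\big((\sum_iy_i)^2-|y|^2\big)+y^\top By$. It follows that
$$-\delta|y|^2\le\sum_{i\ne j}J_{ij}^2y_iy_j\le(\beta^2+\delta)|y|^2. \tag{3}$$

We may assume $\rho\le1$, so that all $|J_{ij}|\le1$. Uniformly for $|z|\le4$ and $p\in[0,1]$, Taylor's theorem gives
$$\frac{e^z-1}{1+p(e^z-1)}=z+\big(\tfrac12-p\big)z^2+O(|z|^3),$$
because the left side is smooth on this compact set. Substitute $z=-4J_{ij}x_ix_j$ and $p=p_ip_j$, and use $2x_ip_i=x_i+m_i$:
$$\begin{aligned}K_{ij}&=-J_{ij}+J_{ij}^2\big[2x_ix_j-(x_i+m_i)(x_j+m_j)\big]+R_{ij}\\&=-J_{ij}+J_{ij}^2\big[(x_i-m_i)(x_j-m_j)-2m_im_j\big]+R_{ij}.\end{aligned} \tag{4}$$
Here $|R_{ij}|\le C|J_{ij}|^3$ for an absolute constant $C$.

Multiply (4) by $a_ia_j$ and sum over $i\ne j$. Apply the lower bound in (3) to $y_i=(x_i-m_i)a_i$, for which $|y|\le2|a|$. Apply the upper bound to $y_i=m_ia_i$. By Cauchy–Schwarz, $|\sum_{i\neq j}R_{ij}a_ia_j|\le C\rho|a|^2$. Thus, at every $x$,
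$$\sum_{i\ne j}K_{ij}a_ia_j\ge-a^\top Ja-2\beta^2\sum_im_i^2a_i^2-(6\delta+C\rho)|a|^2 .$$
W.h.p. $6\delta+C\rho\le\eta$, and the claim follows from (1) and Lemma 2. ∎

The usual bound $\|J\|_{\rm op}\le2\beta+o(1)$ would now give a gap for $\beta<1/2$. To go further, we show that the weights $1/v_i$ cannot all be close to $1$.

## 3. The gain from the local fields

In this section $0<\beta\le0.5001$ and $\kappa=\beta^2/160$.

**Lemma 4.** *W.h.p., every $x\in\{\pm1\}^n$ satisfies $\prod_im_i(x)^2\ge\kappa^n$.*

*Proof.* Let $\varphi(z)=|\tanh z|^{-1/2}$ and $\sigma^2=\beta^2(n-2)/n$. Since $\coth^2z=1+\sinh^{-2}z\le1+z^{-2}$, we have
$$\varphi(z)\le|z|^{-1/2}(1+z^2)^{1/4}\le|z|^{-1/2}(1+z^2/4).$$
By (F3), the number $A=\mathbf E\varphi(\sigma g)$ satisfies
$$A\le1.721\,(1+\sigma^2/8)\,\sigma^{-1/2}\le1.777\,\sigma^{-1/2},\qquad\text{so}\qquad A^4\le9.98/\sigma^2 .$$
Also $\mathbf E\varphi(c+\sigma g)\le A$ for every $c\in\mathbb R$. Indeed, the superlevel sets of $\varphi$ are intervals centered at $0$, and the $N(c,\sigma^2)$ measure of such an interval is largest at $c=0$.

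Fix $x$. The Gaussian vector $Jx$ has covariance $\sigma^2I+\frac{\beta^2}nxx^\top$. So $(H_i)_i$ has the same law as
$$\Big(h_i+\frac{\beta}{\sqrt n}\,x_ig_0+\sigma g_i\Big)_i,$$
where $g_0,\dots,g_n$ are independent standard Gaussians. Conditioning on $g_0$ gives $\mathbf E\prod_i|m_i(x)|^{-1/2}\le A^n$.

By Markov's inequality, $\prod_im_i(x)^2<\kappa^n$ has probability at most $A^n\kappa^{n/4}$. A union bound over $x$ bounds the failure probability by
$$(16A^4\kappa)^{n/4}\le\Big(0.998\,\frac n{n-2}\Big)^{n/4}\longrightarrow0 .\qquad∎$$

**Proposition 5.** *Fix $s,t>0$ with $st>\beta^2(1-0.28\kappa)$. W.h.p., for all $x\in\{\pm1\}^n$ and $y\in\mathbb R^n$,*
$$y^\top Jy\le s|y|^2+t\sum_i\frac{y_i^2}{v_i(x)} .$$

*Proof.* Consider the deterministic set $U=\{u\in(-1,1)^n:\prod_iu_i^2\ge\kappa^n\}$, and put
$$Z=\sup_{|y|=1,\ u\in U}\Big(y^\top Jy-t\sum_i\frac{y_i^2}{1-u_i^2}\Big).$$
By Lemma 4, it suffices to show that $Z\le s$ w.h.p.

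For unit vectors $y,z$,
$$\mathbf E(y^\top Jy-z^\top Jz)^2\le\frac{2\beta^2}n\|yy^\top-zz^\top\|_F^2=\frac{4\beta^2}n\big(1-(y^\top z)^2\big)\le\frac{4\beta^2}n|y-z|^2 .$$
Apply (F1) on a countable dense set of pairs $(y,u)$. It allows us to replace $y^\top Jy$ by $\frac{2\beta}{\sqrt n}\sum_ig_iy_i$, with independent standard Gaussians $g_i$. Then drop the constraint $|y|=1$ and maximize over each $y_i$ separately:
$$\begin{aligned}\mathbf EZ&\le\mathbf E\sup_{|y|=1,\ u\in U}\ \sum_i\Big(\frac{2\beta}{\sqrt n}\,g_iy_i-\frac{t\,y_i^2}{1-u_i^2}\Big)\\&\le\frac{\beta^2}t\,\mathbf E\sup_{u\in U}\frac1n\sum_ig_i^2(1-u_i^2).\end{aligned}$$
By AM–GM, every $u\in U$ satisfies
$$\frac1n\sum_ig_i^2u_i^2\ge\kappa\Big(\prod_ig_i^2\Big)^{1/n}.$$
By Jensen's inequality and (F3), the right side has expectation at least $\kappa\exp(\mathbf E\log g^2)\ge0.28\kappa$. Therefore
$$\mathbf EZ\le\frac{\beta^2}t(1-0.28\kappa)<s,$$
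with a margin independent of $n$.

Finally, view $Z$ as a function of the standard Gaussians $(\sqrt nJ_{ij}/\beta)_{i<j}$. It is a supremum of affine functions whose gradients have squared norm $\frac{4\beta^2}n\sum_{i<j}y_i^2y_j^2\le\frac{2\beta^2}n$. By (F2), $\operatorname{Var}Z\le2\beta^2/n$. Chebyshev's inequality finishes the proof. ∎

## 4. Proof of Theorem 1

Take
$$s=0.501,\qquad t=0.498985,\qquad\eta=5\cdot10^{-6},$$
so that $1-s-t-\eta=10^{-5}$. For $\beta\le0.5001$ we have $2\beta^2\le s$. The function $\beta^2(1-0.28\kappa)=\beta^2-0.00175\,\beta^4$ is increasing on $(0,1)$, so
$$\beta^2(1-0.28\kappa)\le0.5001^2-\frac{0.00175}{16}<0.249991<st .$$

Thus Propositions 3 and 5 both hold w.h.p. Use Proposition 5 with $y=a(x)$ inside Proposition 3. Since $1\le1+m_i^2\le1/v_i$,
$$\begin{aligned}\langle\mathcal Lf,\mathcal Lf\rangle&\ge\mathbb E_\mu\sum_ia_i^2\Big(\frac{1-t}{v_i}-s(1+m_i^2)-\eta\Big)\\&\ge(1-t-s-\eta)\,\mathbb E_\mu\sum_i\frac{a_i^2}{v_i}\\&=10^{-5}\,\langle\mathcal Lf,f\rangle,\end{aligned}$$
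where the last step is (1). This is the asserted inequality.

Applying it to eigenfunctions shows that every nonzero eigenvalue of $\mathcal L$ is at least $10^{-5}$. By (1), the kernel of $\mathcal L$ consists of the constants. Hence $I-\mathcal L/n$ has spectral gap at least $10^{-5}/n$.

This transition matrix is an average of orthogonal projections, so it has no negative eigenvalues. The standard spectral bound [LP, Chapter 12] therefore gives mixing time $O\big(n\log(1/\min_x\mu(x))\big)$. For $h=0$,
$$\log\frac1{\min_x\mu(x)}\le n\log2+\max_x|x^\top Jx| .$$
Each $x^\top Jx$ is a centered Gaussian of variance at most $2\beta^2n$. A union bound shows that the maximum exceeds $2\beta n$ with probability at most $2^{n+1}e^{-n}$. So the mixing time is $O(n^2)$ w.h.p. ∎
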